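\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\PHP}{\mathit{PHP}}
\newcommand{\WPHP}{\mathit{WPHP}}
\newcommand{\COL}{\mathit{COL}}
\newcommand{\RAM}{\mathit{RAM}}
\newcommand{\code}{\mathit{code}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\rt}{\mathit{root}}
\newcommand{\nxt}{\mathit{next}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Growth, slack and an exact form\\ of M\"uller's extension of Riis' theorem}
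\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller proved that the universal variant of relativized $\T^1_2$ does not derive a strong finitary combinatorial principle from a weak one. We determine how far the two hypotheses can be relaxed. A strong principle fails in an infinite structure of nearly linear growth. We show that growth $2^{k^{o(1)}}$ is enough. A weak principle is verified by any $m^{-\Omega(1)}$ fraction of a structure on $m$ points. We show that it is enough to be verified whenever at most a $2^{-(\log m)^{o(1)}}$ fraction is missing. Each relaxation, with the other hypothesis kept, is optimal, and both belong to one trade-off.

Small growth is not necessary for independence. We give a condition that is both necessary and sufficient when the theory may use arbitrary advice. It applies to all type 2 NP search problems and also separates weak principles from each other. In particular, relativized $\T^1_2$ plus the injective weak pigeonhole principle for polynomial time functions proves neither the existence of 3-collisions nor Ramsey's theorem.

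\medskip
\noindent{\bf Keywords:} Bounded arithmetic, NP search problems, Forcing, Weak pigeonhole principle
\end{abstract}

\section{Introduction}

Most independence proofs in relativized bounded arithmetic are designed for a single principle. Riis' theorem is the classical exception, since it infers unprovability from the mere existence of an infinite countermodel. This paper asks what takes the place of that criterion once the theory is given the weak pigeonhole principle, or any other principle that holds with room to spare.

We use the setting of M\"uller \cite{muller}. A {\em finitary combinatorial principle} is an existential sentence $\varphi$ that holds in finite structures. It may mention built-in polynomial time functions. Its search problem $Q_\varphi$ is to find witnesses for $\varphi$ in a structure on $[n]=\{0,\ldots,n-1\}$ that is given by an oracle $\alpha$. Riis' theorem \cite{riis}, in the form given in \cite[Theorem~1.3]{muller}, reads as follows.

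\begin{theorem}[Riis 1993]
Let $\varphi$ be a finitary combinatorial principle without built-in symbols. If $\neg\varphi$ has an infinite model, then $\T^1_2(\alpha)$ does not prove that $Q_\varphi$ is total.
\end{theorem}

Write $\T$ for the universal variant $\forall\T^1_2(\PV(\alpha))$ of this theory. A search problem is {\em independent} from $Q_{\tilde\varphi}$ over $\T$ if $\T$ cannot prove its totality even when it may apply $\tilde\varphi$ to all structures computable in polynomial time from $\alpha$. Buss, Ko{\l}odziejczyk and Thapen \cite{bkt} proved such a result for the ordering principle and the weak pigeonhole principle $\WPHP$. M\"uller turned it into a general criterion \cite[Theorem~1.6]{muller}.

\begin{theorem}[M\"uller 2021]\label{thm:muller}
Let $\varphi,\tilde\varphi$ be finitary combinatorial principles. Suppose that $\varphi$ is strong and has no built-in symbols, and that $\tilde\varphi$ is weak. Then $Q_\varphi$ is independent from $Q_{\tilde\varphi}$ over $\T$.
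\end{theorem}

Both hypotheses are extreme. Let $s(m)$ be the number of table entries of a structure on $[m]$, and let $d(m)$ be the least number such that any $d(m)$ entries suffice to verify $\tilde\varphi$. We call $\sigma(m):=1-d(m)/s(m)$ the {\em slack} of $\tilde\varphi$. Being weak means $\sigma(m)\ge 1-m^{-\Omega(1)}$. The {\em growth} $\gamma(k)$ of an infinite structure is, roughly, the number of points that $k$ points generate by terms of depth $k$. A strong principle fails in a structure with $\gamma(k)\le k^{1+o(1)}$ (Proposition~\ref{prop:strong}).

Subsequent work has gone in other directions. Li \cite{li} ruled out black-box reductions from `semi-gluable' problems to problems with abundant solutions. That result covers PLS on the hard side, so it cannot hold over $\T$. Narusevych \cite{nar1,nar2} obtained independence results over $\T^1_2$ plus exact pigeonhole principles, for particular statements; these are incomparable with ours. Korten, Li, Oliveira and Ren \cite{klor} proved an analogue of Riis' theorem for the theory $\mathsf{APX}_1$, which does not prove $\WPHP$. We know of no earlier weakening of the hypotheses of Theorem~\ref{thm:muller}, and of no converse.

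\paragraph{Results}
Our first result locates the limit of each hypothesis. Let $\PHP$ be the usual pigeonhole principle, which is strong.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a finitary combinatorial principle without built-in symbols that fails in an infinite structure of growth $\gamma$. Let $\tilde\varphi$ be a finitary combinatorial principle with slack $\sigma$. Then $Q_\varphi$ is independent from $Q_{\tilde\varphi}$ over $\T$ in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\gamma(k)\le 2^{(\log k)^{O(1)}}$ and $\sigma(m)\ge 2^{-(\log m)^{o(1)}}$;
\item[(b)] $\gamma(k)\le 2^{k^{o(1)}}$ and $\sigma(m)\ge(\log m)^{-O(1)}$.
\end{enumerate}
If $o(1)$ is replaced by any constant $\varepsilon>0$, then (a) becomes false already for $\varphi=\PHP$, and (b) becomes false already for $\tilde\varphi=\WPHP$.
\end{theorem}

Either case implies Theorem~\ref{thm:muller}. Both are instances of a general trade-off between growth and slack (Theorem~\ref{thm:tradeoff}).

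One would like a converse, saying that independence forces a countermodel of small growth. This is false: Example~\ref{ex:group} gives a principle that is at least as hard as $\PHP$, although all its countermodels grow exponentially. An exact criterion does exist in terms of finite objects. We call a search problem {\em resistant} if it admits certain families of partial oracles, which we call strategies (Definitions~\ref{df:strategy} and~\ref{df:resistant}). Like most black-box notions this one is nonuniform. It matches the theories $\T_A\supseteq\T$ in which the polynomial time functions, including the built-in ones, may consult a fixed {\em advice} set $A\subseteq\N$.

\begin{theorem}\label{thm:exact}
Let $Q$ be a type 2 NP search problem and $0<\varepsilon<1$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[(a)] $Q$ is resistant.
\item[(b)] For every $A$, the problem $Q$ is independent over $\T_A$ from all finitary combinatorial principles with slack at least $(\log m)^{-O(1)}$, taken together.
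\item[(c)] For every $A$, the problem $Q$ is independent over $\T_A$ from each finitary combinatorial principle with $d(m)\le s(m)\cdot 2^{-(\log m)^{1-\varepsilon}}$ for all large $m$.
\end{enumerate}
\end{theorem}

We prove such an equivalence for every scale of slack and every bound $c\ge2$ on the {\em order} of the principles, that is, on the number of entries that make up a solution (Theorem~\ref{thm:duality}). Bounding the order yields separations that Theorem~\ref{thm:muller} cannot give, because the independent principle is itself weak. Let $\COL_{t,r}$ state that an $r$-ary function takes some value $t$ times, where $t,r\ge2$. It is weak and has order $t$, and $\WPHP$ is $\COL_{2,2}$. Let $\RAM$ be the problem of finding a homogeneous set of size $\lfloor(\log n)/2\rfloor$ in a graph on $[n]$.

\begin{theorem}\label{thm:col}
Let $c,r\ge2$, and let $\tilde\varphi$ be a finitary combinatorial principle of order at most $c$ with slack at least $2^{-(\log m)^{o(1)}}$. Then $Q_{\COL_{c+1,r}}$ and $\RAM$ are both independent from $Q_{\tilde\varphi}$ over $\T$.
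\end{theorem}

M\"uller notes that $\WPHP$ is his only natural weak principle \cite[Section~7]{muller}. Theorem~\ref{thm:col} shows that no weak principle implies all the others. Jain, Li, Robere and Xun \cite{jlrx} proved the corresponding separations of collision problems and of $\RAM$ for many-one reductions, and even for optimal compression. Ours need slack, but hold over $\T$ and hence against Turing reductions. The difference matters, since collision finding is not closed under Turing reductions \cite{hubacek}.

The proofs draw on several known ideas. Our strategies refine those by which Atserias and Dalmau \cite{ad} characterize resolution width. The forcing is that of Paris and Wilkie \cite{pw} and Riis \cite{riis}. M\"uller's Core Lemma is replaced by two short arguments. One adapts the standard proof that groups of subexponential growth have F{\o}lner sets. The other averages over a random partial instance, as is also done in \cite{li,jlrx}. Discarding computations that see a collision, as we do for Theorem~\ref{thm:col}, is the idea of \cite{hubacek}.

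\section{Universal variants with advice}

Sections~\ref{sec:defs} and~\ref{sec:codes} recall what we need from \cite[Sections~2--4]{muller}, with advice added. Section~\ref{sec:strategies} introduces strategies.

\subsection{Definitions and notations}\label{sec:defs}

We write $|n|$ for the binary length of a number and $|X|$ for the cardinality of a set. Logarithms have base 2.

Fix $A\subseteq\N$. The language $\PV_A$ has $<$ and a symbol for each polynomial time machine with oracle $A$. The language $\PV_A(\alpha)$ adds a unary predicate $\alpha$ and a symbol for each polynomial time machine with oracles $A$ and $\alpha$. The theory $\forall\PV_A(\alpha)$ consists of the universal sentences that hold in $\N$ under every interpretation of $\alpha$. Adding the minimization scheme for $\Sigma^b_1$-formulas of this language gives $\T_A$. We identify $\T$ with $\T_\emptyset$.

A {\em type 2 NP search problem} is a sharply bounded formula $Q(x,y)$ in the language $\PV\cup\{\alpha\}$ such that, for every oracle, each $x$ has a solution $y$ and all solutions have length polynomial in $|x|$. When $A$ is fixed we also allow symbols from $\PV_A$. The scheme $Q[\PV_A(\alpha)]$ consists of the sentences
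$$
\forall x\bar z\,\exists y\ Q(x,y)[\alpha/g^{-1}_{\bar z}(0)],\qquad g\in\PV_A(\alpha),
$$
where the substitution replaces each atom $\alpha(t)$ by $g(t,\bar z){=}0$. A problem $Q'$ is a {\em consequence} of $Q$ over $\T_A$ if $\T_A\cup Q[\PV_A(\alpha)]$ proves $\exists y\,Q'(x,y)$. Otherwise it is {\em independent} from $Q$. Independence from several problems taken together refers to the union of their schemes.

We use three basic facts.
\begin{enumerate}\itemsep=0pt
\item[(F1)] Finitely many functions whose values have polynomial length all belong to $\PV_A$ for a suitable $A$. Just let $A$ contain their bit graphs.
\item[(F2)] Over $\forall\PV_A(\alpha)$ each sharply bounded formula is equivalent to an equation $f(\bar x){=}0$. Hence this theory proves every sharply bounded formula that holds for all arguments and oracles.
\item[(F3)] If $Q'$ is many-one reducible to $Q$ with advice $A$, then it is a consequence of $Q$ over $\T_A$. Being a consequence over $\T_A$ is transitive.
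\end{enumerate}
Without advice, (F2) and (F3) are \cite[Lemma~2.2, Propositions~3.3 and~3.4]{muller}, and advice changes nothing. Indeed, sharply bounded quantifiers have polynomial time Skolem functions, which gives (F2) and thereby the first part of (F3). For transitivity, take a model of $\T_A\cup Q[\PV_A(\alpha)]$, read $\alpha$ as $g_{\bar a}^{-1}(0)$, and compose every machine with $g$. Each axiom turns into an instance of an axiom, so the result is again a model.

\subsection{Principles and their codes}\label{sec:codes}

Let $L$ be a nonempty finite language. A {\em basic} sentence is the existential closure of a disjunction of conjunctions of literals
$$
R(\bar u),\quad \neg R(\bar u),\quad f(\bar u){=}v,\quad u{=}v,\quad \neg u{=}v.
$$
Here $\bar u,u,v$ are variables, and $R,f$ are from $L$ or are {\em built-in} symbols from $\PV_A$. On $[n]$ a built-in symbol denotes the restriction of its standard graph. Every existential $L$-sentence can be put into basic form by naming its subterms, and we do this tacitly. A {\em finitary combinatorial principle}, or just {\em principle}, is a basic sentence that holds in all $L$-structures on $[n]$ for all $n>0$. We tolerate finitely many exceptional $n$, as is already necessary for $\WPHP$ on $[1]$.

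An {\em entry} on $[n]$ is a pair $(S,\bar a)$ with $S\in L$ and $\bar a$ a tuple from $[n]$ of the appropriate length. A {\em partial structure} on $[n]$ gives values to some of the entries, and its {\em size} is the number of these. It {\em verifies} a basic sentence if, under some assignment, all literals of some disjunct are true and all entries they mention are defined.

An oracle codes a total structure on $[n]$ as follows. The bit $\langle S,\bar a\rangle$ is the value of a relation entry. The bits $\langle S,\bar a,i\rangle$ for $i<|n|$ give the value of a function entry in binary, capped at $n-1$. All other numbers are {\em irrelevant}. The formula $Q_\varphi(n,y)$ says that $y$ lists witnesses for $\varphi$ in the coded structure. For $n=0$ and for exceptional $n$ it accepts $y=0$.

For a partial structure $\str C$ on $[n]$, let $\code(\str C)$ be the partial function from $\N$ to $\{0,1\}$ that gives the bits of all defined entries and is $0$ on the irrelevant numbers.

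\subsection{Strategies}\label{sec:strategies}

A {\em $w$-oracle} is a partial function $p$ from $[2^w]$ to $\{0,1\}$, viewed as a set of pairs. We write $p\subseteq\alpha$ if the characteristic function of $\alpha$ extends $p$. Given a search problem $Q$, we say that $p$ {\em solves $n$} if there is a $y$ such that $Q(n,y)$ holds for every oracle $\alpha\supseteq p$.

A {\em $w$-tree} is a binary decision tree of height at most $w$ that queries numbers below $2^w$ and repeats no query along a path. A {\em branch} is the $w$-oracle formed by the queries and answers on a path from the root to a leaf. Distinct branches of a tree are incompatible.

\begin{definition}\label{df:strategy}
Let $w\ge1$, $0<\delta<1$ and $c\ge2$. A {\em $(w,\delta,c)$-strategy for $Q$ at $n$} is a nonempty set $H$ of $w$-oracles that is closed under subsets and satisfies:
\begin{enumerate}\itemsep=0pt
\item[(S1)] No member of $H$ solves $n$.
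\item[(S2)] Let $p\in H$ with $|p|\le w$, and let $t_0,\ldots,t_{s-1}$ be $w$-trees with $1\le s\le 2^w$. Then there are a set $I\subseteq[s]$ with $|I|\ge(1-\delta)s$ and branches $q_i$ of $t_i$ for $i\in I$ such that
$$\textstyle
p\cup\bigcup_{i\in J}q_i\in H\qquad\text{for all $J\subseteq I$ with $|J|\le c$.}
$$
\end{enumerate}
\end{definition}

If $w'\le w$ and $\delta\le\delta'<1$, then the $w'$-oracles in such an $H$ form a $(w',\delta',c)$-strategy.

\begin{definition}\label{df:resistant}
A {\em scale} is a nondecreasing function $h$ on the positive integers with integer values $2\le h(w)\le 2^w$. A problem $Q$ is {\em $(h,c)$-resistant} if for every $e\ge1$ there is $n\ge2$ such that $Q$ has a $(w,h(w)^{-e},c)$-strategy at $n$ for $w=|n|^e$. It is {\em resistant} if this holds for the scale $h(w)=w+1$ and every $c\ge2$.
\end{definition}

By the preceding observation it is enough to find such a strategy for some $w\ge|n|^e$.

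\section{Finitary combinatorial principles}

Section~\ref{sec:growth} defines slack and growth. Section~\ref{sec:examples} gives examples, among them those that make Theorem~\ref{thm:main} optimal. Section~\ref{sec:dense} constructs strategies. Everything here takes place in the standard model.

\subsection{Slack and growth}\label{sec:growth}

\begin{definition}
Let $\tilde\varphi$ be a principle, and let $s(m)$ be the number of entries on $[m]$. The {\em determinacy} $d(m)$ is the least number such that each partial structure on $[m]$ of size at least $d(m)$ verifies $\tilde\varphi$. The {\em slack} is $\sigma(m):=1-d(m)/s(m)$. For a scale $h$, we call $\tilde\varphi$ {\em $h$-weak} if there is $e\ge1$ such that $\sigma(m)\ge h(|m|^e)^{-e}$ for all large $m$.

The {\em order} of $\tilde\varphi$ is the largest number of distinct literals in one disjunct that contain a function or relation symbol that is not built in.
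\end{definition}

For $h(w)=w+1$, being $h$-weak means $\sigma(m)\ge(\log m)^{-O(1)}$. If a partial structure verifies a principle of order at most $c$, then some $c$ or fewer of its entries already do.

Let $\str B$ be an infinite $L$-structure with universe $B$, and let $X\subseteq B$ be finite. Set $X^{(0)}:=X$. Let $X^{(j+1)}$ consist of $X^{(j)}$ and all values that the functions of $\str B$, including the constants, take on tuples from $X^{(j)}$.

A {\em copy} of $X$ is the image of an injection $\pi:X\to B$ that preserves the relations and their complements, and satisfies $\pi(S^B(\bar a))=S^B(\pi(\bar a))$ whenever $\bar a$ and the function value $S^B(\bar a)$ lie in $X$. A copy of a copy is a copy, and a copy of $X$ contains a copy of each subset of $X$.

\begin{definition}
The {\em growth} $\gamma(k)$ of $\str B$ is the least number such that every $X\subseteq B$ with $|X|\le k$ has a copy $Y$ with $|Y^{(k)}|\le\gamma(k)$.
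\end{definition}

The function $\gamma$ is nondecreasing. In this terminology, a principle is {\em strong} in the sense of \cite[Section~4.3]{muller} if it fails in an infinite structure where every finite nonempty $X$ has a copy $Y$ with $|Y^{(1)}|\le|X|+g(|X|)$, for some function $g(n)\le n^{o(1)}$.

\begin{proposition}\label{prop:strong}
Such a structure has growth $\gamma(k)\le k^{1+o(1)}$.
\end{proposition}

\begin{proof}
We may assume that $g$ is nondecreasing and that $k$ is so large that $g(k^2)\le k-1$. Let $1\le|X|\le k$. We show by induction on $j\le k$ that $X$ has a copy $X_j$ with $|X_j^{(j)}|\le k+j\,g(k^2)$. Take $X_0:=X$.

Given $X_j$, the set $Z:=X_j^{(j)}$ has at most $k^2$ elements. Let $\pi$ map it onto a copy with $|\pi(Z)^{(1)}|\le|Z|+g(k^2)$, and set $X_{j+1}:=\pi(X_j)$. All function values used to generate $Z$ from $X_j$ lie in $Z$, so $\pi$ preserves them. Hence $X_{j+1}^{(j)}=\pi(Z)$, and the claim follows for $j+1$.
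\end{proof}

\subsection{Examples}\label{sec:examples}

The principle $\PHP$ says that a unary function $g$ has a collision or takes the value of a constant $o$. It fails in $\N$ with the successor function and $0$, a structure of polynomial growth. Our first example shows that small growth is much less demanding than strength.

\begin{example}
Fix a finite set of Wang tiles that tiles the quadrant $\N^2$, such that no tile matches itself horizontally. Let $\neg\varphi$ say that $f,g$ are commuting injections, $f$ omits a constant, each point carries one tile, and the tile at $x$ matches the tile at $f(x)$ horizontally and the tile at $g(x)$ vertically. Then $\varphi$ fails in a structure of growth at most $(k+1)^3$, but $\varphi$ is not strong.
\end{example}

\begin{proof}
The tiled quadrant has the stated growth. In any infinite model of $\neg\varphi$, choose $n$ points that carry the same tile. In every copy of this set, $f$ takes $n$ distinct values outside the copy.
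\end{proof}

The next two examples mark the limits of Theorem~\ref{thm:main}.

\begin{example}\label{ex:slack}
For $a\ge2$ let $\zeta(z):=\lfloor 2^{|z|-\lfloor|z|^{1/a}\rfloor-1}\rfloor$, a nondecreasing polynomial time function with $\zeta(z)\le z$. Let $\tilde\varphi_a$ say that the unary function $f$ has a collision, or that $f(x)\le\zeta(z)$ for some $x,z$. This principle has slack at least $2^{-|m|^{1/a}-1}$ for large $m$, and $Q_\PHP$ is many-one reducible to $Q_{\tilde\varphi_a}$.
\end{example}

\begin{proof}
A partial structure on $[m]$ that does not verify $\tilde\varphi_a$ is injective and has only values above $\zeta(m-1)$. So $d(m)\le m-\zeta(m-1)$. Since $m\le 2^{|m-1|}$, this gives the bound on the slack.

Let $(g,o)$ be an instance of $\PHP$ on $[n]$ with $n\ge2$, and let $\tau$ be the permutation of $[n]$ that swaps $0$ and $o$. Put $m':=2^{|n|^a}$ and $m:=nm'$, and define
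$$
f(im'+j):=\tau(g(i))\cdot m'+j\qquad(i<n,\ j<m').
$$
As $|m-1|\ge|n|^a$, we have $\zeta(m-1)\le(m-1)/2^{|n|}<m'$. Hence $f(im'+j)\le\zeta(z)$ with $z<m$ implies $g(i)=o$. A collision of $f$ yields one of $g$.
\end{proof}

\begin{example}\label{ex:tree}
For every $a\ge2$ there is a principle $\varphi_a$ without built-in symbols that fails in a structure of growth $2^{O(k^{1/a})}$, such that $Q_{\varphi_a}$ is many-one reducible to $Q_\WPHP$.
\end{example}

\begin{proof}
We describe a tree whose branching is slowed down by a clock. The language has constants $0,\rt$, a unary predicate $P$, and unary functions $S,\ch_0,\ch_1,r_1,\ldots,r_a$. For a tuple $\bar u=(u_1,\ldots,u_a)$, let $i$ be the largest index such that $i=1$ or $u_i\ne u_{i-1}$, and put
$$
\nxt(\bar u):=(u_1,\ldots,u_{i-1},S(u_i),0,\ldots,0).
$$
The universal sentence $\neg\varphi_a$ says that $S$ is injective and omits $0$, that $P(\rt)$ and $\bar r(\rt)=\bar0$, and that for all $x,x'$ in $P$ and $b,b'\in\{0,1\}$:
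\begin{gather*}
P(\ch_b(x)),\qquad \bar r(\ch_b(x))=\nxt(\bar r(x)),\qquad \ch_b(x)=\ch_{b'}(x')\to x=x',\\
r_1(x)=\cdots=r_a(x)\to\ch_0(x)\ne\ch_1(x).
\end{gather*}
The axioms on $S$ exclude finite models.

In $\N$, iterating $\nxt$ from $\bar 0$ lists the nonincreasing $a$-tuples in lexicographic order. The constant tuple $(j,\ldots,j)$ appears at step $\binom{j+a}{a}-1$. For $j>0$ this is $\binom{j+a-1}{a-1}=\Omega(j^{a-1})$ steps after the previous constant tuple. So any $k$ consecutive steps contain $O(k^{1/a})$ constant tuples.

For the model, take the disjoint union of $\N$ and a rooted tree $P$. A node $x$ of depth $t$ has the $t$-th tuple as $\bar r(x)$. It has two children $\ch_0(x),\ch_1(x)$ if this tuple is constant, and otherwise a single child $\ch_0(x)=\ch_1(x)$. Let $S$ be the successor on $\N$ and the identity on $P$, and let the other functions be the identity on $\N$. A node has at most $(k+1)2^{O(k^{1/a})}$ descendants within distance $k$, and each of them generates at most $a(k+1)$ numbers in $k$ steps. All functions are unary, so the bound on the growth follows.

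For the reduction, let a structure on $[n]$ be given and put $\ell:=2|n|$. If the points $0,S(0),\ldots,S^\ell(0)$ are not distinct, they contain a violation of the axioms on $S$. Otherwise identify them with $0,\ldots,\ell$. For $z\in\{0,1\}^\ell$, walk from $\rt$ for $\binom{\ell+a-1}{a}$ steps. At the step belonging to the tuple $(j,\ldots,j)$, for $j<\ell$, apply $\ch_{z_j}$. At all other steps apply $\ch_0$. The endpoint $F(z)\in[n]$ is computable in polynomial time. Coding pairs from $[n]$ by strings $z$ makes $F$ an instance of $\WPHP$.

Suppose $F(z)=F(z')$ with $z\ne z'$, and that the axioms hold on all points of the two walks. By induction, the $t$-th point of either walk lies in $P$ and carries the $t$-th tuple. Going backwards from the common endpoint, the two walks coincide. At a step where $z_j\ne z'_j$ this contradicts the last axiom. So one of polynomially many instances of the axioms is false, and we can find it.
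\end{proof}

Finally, exponential growth does not in general make a principle easy.

\begin{example}\label{ex:group}
Let $\neg\varphi$ say that $+$ and $0$ form an abelian group with $x+x=0$, and that $f$ is an injection omitting $0$. Every model of $\neg\varphi$ has growth $\gamma(k)\ge2^{\lfloor(k-1)/2\rfloor}$. Nevertheless $Q_\PHP$ is many-one reducible to $Q_\varphi$. By (F3), $Q_\varphi$ is therefore independent from every problem from which $Q_\PHP$ is.
\end{example}

\begin{proof}
For any $X$, the set $X^{(1)}$ contains the subgroup $\{0\}$. If $X^{(j)}$ contains a finite subgroup $V$, then $f(v)\notin V$ for some $v\in V$. So $X^{(j+2)}$ contains the subgroup $V\cup(V+f(v))$ of twice the size.

Given $(g,o)$ on $[n]$, use the universe $[2^{|n|}]$ with bitwise addition modulo 2. Let $f$ be $\tau\circ g$ on $[n]$, with $\tau$ as in Example~\ref{ex:slack}, and the identity elsewhere. A solution is then a collision of $g$ or a preimage of $o$.
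\end{proof}

\subsection{Density arguments}\label{sec:dense}

Let $\str B$ be an infinite $L$-structure of growth $\gamma$. We first show that every small set has a copy inside a set that is almost closed under terms of depth $k$. It is essential that these almost closed sets have nearly the same size $n$, because $[n]$ will be the universe.

\begin{lemma}\label{lem:folner}
Let $k,\ell\ge1$ be integers, $0<\eta\le1$ and $D:=\lceil\ell/\eta\rceil$. Suppose $\gamma((D+5)k)\le2^\ell$. Then there is an integer $n$ with $4k\le n\le2^{2\ell+2}$ such that every $X\subseteq B$ with $|X|\le k$ has a copy inside some finite $F\subseteq B$ with
\begin{equation}\label{eq:folner}
|F^{(k)}|\le n\le(1+3\eta)|F|.
\end{equation}
\end{lemma}

\begin{proof}
From $2^\eta\le1+\eta\le4^\eta$ we get $2^\ell\le(1+\eta)^D\le2^{2\ell+2}$. Consider the numbers $n_i:=\lfloor(1+\eta)^i\rfloor$ for $0\le i\le D$. Suppose that for each $n_i\ge4k$ some set $X_i$ of size at most $k$ is a counterexample.

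Choose $Y$ containing all the $X_i$, with $4k\le|Y|\le(D+5)k$. It has a copy $Z$ with $|Z^{(Dk)}|\le2^\ell$. Put $a_j:=|Z^{(jk)}|$. Since $a_0\ge1$ and $a_D\le(1+\eta)^D$, there is $j<D$ with $a_{j+1}\le(1+\eta)a_j$. Let $F:=Z^{(jk)}$, so that $|F^{(k)}|=a_{j+1}$. Let $i$ be least with $(1+\eta)^i\ge a_{j+1}$. Then $1\le i\le D$ and
$$
4k\le a_{j+1}\le n_i\le(1+\eta)a_{j+1}\le(1+\eta)^2|F|\le(1+3\eta)|F|.
$$
But $F$ contains a copy of $X_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\varphi$ be a principle without built-in symbols that fails in $\str B$. The following holds for all sufficiently large $w$. Suppose that $\ell$ and $1/\delta$ are integers with $1\le\ell\le w$ and $1/\delta\ge2$, and that $\gamma(w^4/\delta)\le2^\ell$. Then there is $n\ge2$ with $|n|\le2\ell+3$ such that $Q_\varphi$ has a $(w,\delta,c)$-strategy at $n$ for every $c\ge 2$.
\end{lemma}

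\begin{proof}
Let $r$ be one more than the largest arity in $L$. Put $k:=rw$ and $\eta:=\delta/(6k)$, so that $D=6k\ell/\delta$. If $w\ge11r^2$, then $(D+5)k\le11k^2\ell/\delta\le w^4/\delta$. Take $n$ from Lemma~\ref{lem:folner}. As $n\ge 4w$, it is not exceptional and exceeds the number of variables of $\varphi$.

An {\em embedding} of a partial structure $\str C$ on $[n]$ is an injection $\pi:[n]\to B$ that preserves the values of all defined entries. Let $H$ consist of the $w$-oracles contained in $\code(\str C)$ for some $\str C$ that has an embedding. This set is nonempty and closed under subsets.

\medskip

For (S1), let $p\subseteq\code(\str C)$, let $\pi$ embed $\str C$, and let $\bar a$ be a tuple from $[n]$ proposed as witnesses. We complete $\str C$. Pull the relations back along $\pi$. Give a function entry $(S,\bar b)$ the value $\pi^{-1}(S^B(\pi(\bar b)))$ if that exists, and otherwise some value that does not occur in $\bar a$. The result is a total structure extending $\str C$. In it, each literal of $\varphi$ has the same truth value at $\bar a$ as it has in $\str B$ at $\pi(\bar a)$. So $\bar a$ is not a solution for the code of this structure, and that code extends $p$.

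\medskip

For (S2), let $p\in H$ with $|p|\le w$. Then $p\subseteq\code(\str C)$ for some $\str C$ of size at most $w$ that has an embedding. Let $W$ be the set of points that occur as arguments or function values of its defined entries, so $|W|\le k$. Apply Lemma~\ref{lem:folner} to the image of $W$. This gives a set $F$ satisfying \eqref{eq:folner} and an injection $\pi_0:W\to F$ that preserves all defined entries of $\str C$.

Fix a set $U$ with $F^{(k)}\subseteq U\subseteq B$ and $|U|=n$. Let $\pi:[n]\to U$ be a uniformly random bijection extending $\pi_0$. Let $\str C_\pi$ be the pullback of $\str B$ along $\pi$, where a function entry is undefined if its value in $\str B$ lies outside $U$. Then $\str C_\pi$ extends $\str C$ and is embedded by $\pi$.

\medskip

\noindent{\em Claim.} For every $w$-tree, $\code(\str C_\pi)$ contains a branch of it with probability at least $1-\delta$.

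\medskip

\noindent{\em Proof of the Claim:}
We run the tree and reveal $\pi$ gradually, starting from $\pi_0$. Irrelevant queries get the answer $0$. When a query belongs to an entry $(S,\bar a)$, we reveal $\pi$ on the unrevealed components of $\bar a$, one at a time. If one of them is sent outside $F$, we declare a {\em miss} and stop. Otherwise, if $S$ is a function symbol, we also reveal the preimage of $S^B(\pi(\bar a))$.

This preimage exists. Indeed, by induction, after $j$ queries without a miss all revealed values of $\pi$ lie in $F^{(j)}$, and $F^{(w)}\subseteq U$. So without a miss every query is answered, and the answer is determined by the revealed part of $\pi$.

At any moment, conditionally on the run so far, $\pi$ is uniform among the bijections that extend its revealed part. That part has at most $2k\le n/2$ points. By \eqref{eq:folner} we have $|U\setminus F|\le3\eta n$. Hence each newly revealed component is a miss with conditional probability at most $6\eta$. There are at most $k$ such components, and $6\eta k=\delta$.\hfill$\dashv$

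\medskip

Given $s$ trees, the Claim yields a single $\pi$ such that $\code(\str C_\pi)$ contains branches of at least $(1-\delta)s$ of them. The union of $p$ with any number of these branches is contained in $\code(\str C_\pi)$, so it belongs to $H$.
\end{proof}

For collision principles the strategy does depend on the order.

\begin{lemma}\label{lem:col}
Let $c,r\ge2$, and let $h$ be a scale with $h(w)\le2^{w^{o(1)}}$. Then $Q_{\COL_{c+1,r}}$ is $(h,c)$-resistant.
\end{lemma}

\begin{proof}
Fix $e$, and put $w:=|n|^e$ and $\delta:=h(w)^{-e}$. Then $1/\delta\le n^{o(1)}$, so we can choose $n$ large with $0<w^2/(n-w)\le\delta$. Let $H$ consist of the $w$-oracles contained in $\code(\str C)$ for some partial structure $\str C$ on $[n]$ that takes no value more than $c$ times.

A proposed solution names $c+1$ distinct tuples and a value $v$. It fails in any completion of $\str C$ that gives all undefined entries a value other than $v$. This proves (S1).

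For (S2), let $p\subseteq\code(\str C)$ with $\str C$ as above and of size at most $w$. Complete $\str C$ at random, giving the undefined entries independent uniform values among those that $\str C$ does not take. Call a tree {\em clean} if the new entries it touches on the completed structure have pairwise distinct values. A $w$-tree touches at most $w$ entries, and each new one has a uniform value given the earlier ones. So it is clean with probability at least $1-w^2/(n-w)\ge1-\delta$.

Given $s$ trees, fix a completion on which at least $(1-\delta)s$ of them are clean, and take their branches. Extend $\str C$ by the entries touched by at most $c$ of these branches. The old values are taken no more often than before, and each new value is taken at most once per branch. So the union of $p$ with these branches is in $H$.
\end{proof}

\section{Forcing with strategies}

This section shows that strategies capture independence exactly. Section~\ref{sec:models} forces with a strategy to obtain a model. Section~\ref{sec:proofs} turns the absence of strategies into a proof from one principle.

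\begin{theorem}\label{thm:duality}
Let $Q$ be a type 2 NP search problem, $h$ a scale and $c\ge2$. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[(a)] $Q$ is $(h,c)$-resistant.
\item[(b)] For every $A$ there is a model of $\T_A$ in which $Q$ is not total, and which satisfies $Q_{\tilde\varphi}[\PV_A(\alpha)]$ for every $h$-weak principle $\tilde\varphi$ of order at most $c$ with built-in $\PV_A$.
\item[(c)] For every $A$ and every such $\tilde\varphi$, the problem $Q$ is independent from $Q_{\tilde\varphi}$ over $\T_A$.
\end{enumerate}
If $h(w)=w+1$ and $0<\varepsilon<1$, then (c) may be restricted to principles that satisfy $d(m)\le s(m)\cdot2^{-|m|^{1-\varepsilon}}$ for all large $m$.
\end{theorem}

The implication from (b) to (c) is trivial.

\subsection{From strategies to models}\label{sec:models}

We prove that (a) implies (b). Let $M$ be a countable proper elementary extension of $\N$ in the language $\PV_A\cup\{h\}$. Strategies are finite objects, and $Q(n,y)$ depends on only finitely many oracle bits. So (a) is a first-order statement and holds in $M$. Fix a nonstandard $e\in M$. We obtain $n\ge2$ and $H$ such that, in $M$, the set $H$ is a $(w,\delta,c)$-strategy at $n$ for $w:=|n|^e$ and $\delta:=h(w)^{-e}$.

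Call an element of $M$ {\em small} if it is at most $|n|^k$ for some standard $k$. Small elements are below $w$. Let
$$
N:=\{a\in M\mid |a|\text{ is small}\}.
$$
For $f\in\PV_A(\alpha)$ and $\bar a$ from $N$, let $t(f,\bar a)$ be the decision tree in $M$ of the computation of $f$ on $\bar a$. Repeated queries are removed, and the leaves are labelled by the outputs. This is a $w$-tree of small height with outputs in $N$.

A {\em condition} is a member of $H$ of small cardinality. We construct a chain of conditions $\emptyset=p_0\subseteq p_1\subseteq\cdots$ that deals with each of the following countably many tasks at some stage. In each case $p$ is the current condition, and all parameters are from $N$.

\begin{enumerate}
\item[1.] {\em Evaluation of $f$ at $\bar a$.} Apply (S2) to the single tree $t(f,\bar a)$, and extend $p$ by the resulting branch.

\item[2.] {\em Minimization for $f,\bar a,b$.} Let $X$ be the set of $x\le b$ such that, for some $y\le b$, the tree $t(f,x,y,\bar a)$ has a branch $q$ with output $0$ and $p\cup q\in H$. This set is definable in $M$. If it is nonempty, extend $p$ by such a branch for its least element.

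\item[3.] {\em Solution of $\tilde\varphi$ for $g,\bar a$ and nonstandard $m$,} where $\tilde\varphi$ is as in (b). For each symbol $S$ of its language there is $v_S\in\PV_A(\alpha)$ such that $v_S(m,\bar a,\bar b)$ is the value of the entry $(S,\bar b)$ in the structure on $[m]$ coded by $g^{-1}_{\bar a}(0)$. Apply (S2) to the list of the $s(m)\le 2^w$ trees $t(v_S,m,\bar a,\bar b)$.

Since $\tilde\varphi$ is $h$-weak and $e$ is nonstandard, we have $\delta\le\sigma(m)$. So the outputs of the selected branches form a partial structure on $[m]$ of size at least $d(m)$. By elementarity it verifies $\tilde\varphi$, and at most $c$ of its entries suffice for this. Extend $p$ by the corresponding branches. By (S2) the result is a condition.
\end{enumerate}

Interpret $f(\bar a)$ in $N$ as the output of the branch of $t(f,\bar a)$ that is contained in some $p_j$. This branch exists by the first task and is unique. Let $\alpha(a)$ hold if some $p_j$ maps $a$ to $1$. We verify that $N$ is as required.

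\medskip

\noindent{\em The universal axioms hold.} The evaluation of a quantifier free formula at a tuple from $N$ uses finitely many branches, and some $p_j$ contains them all. So the formula has the same truth value in $N$ as it has in $M$ with the $M$-finite oracle $p_j^{-1}(1)$. By elementarity, each sentence of $\forall\PV_A(\alpha)$ holds in $M$ for all $M$-finite oracles. Hence it holds in $N$, and we may use (F2) there.

\medskip

\noindent{\em Minimization holds.} Consider the stage $p$ at which the second task was treated for $f,\bar a,b$. Suppose that $f(x,y,\bar a)=0$ in $N$ for some $x,y\le b$, by virtue of a branch $q$. Then $p\cup q$ is contained in some $p_j$, so it lies in $H$, and $x\in X$. Moreover, the least element of $X$ was made to satisfy $\exists y{\le}b\ f(x,y,\bar a){=}0$. It is therefore the least $x$ that does so in $N$.

Choosing $b$ large and absorbing bounds into $f$, we get minimization for all {\em strict} $\Sigma^b_1$-formulas, that is, those with one bounded existential quantifier in front of a sharply bounded formula. The general case follows as usual. If each $i<|u|$ has a bounded witness for a sharply bounded formula, minimize the $j$ for which some sequence lists witnesses for all $i<|u|-j$. The minimum is $0$. With this collection principle every $\Sigma^b_1$-formula is equivalent to a strict one.

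\medskip

\noindent{\em The schemes $Q_{\tilde\varphi}[\PV_A(\alpha)]$ hold.} For nonstandard $m$, the third task provides a tuple from $[m]$ on which the values of the $v_S$ satisfy a disjunct of $\tilde\varphi$. By (F2) this tuple is a solution in $N$. For each fixed standard $m$, exhaustive search finds a solution in polynomial time, and (F2) applies again.

\medskip

\noindent{\em $Q$ is not total.} Suppose that $Q(n,y)$ holds in $N$. By (F2), some $p_j$ contains an accepting branch of the computation that decides $Q(n,y)$. Then $p_j$ solves $n$ in $M$, contrary to (S1).\qed

\subsection{From the absence of strategies to proofs}\label{sec:proofs}

We prove that (c) implies (a), together with the last statement of the theorem. Assume that $Q$ is not $(h,c)$-resistant. Fix $e\ge 1$ such that for no $n\ge2$ is there a $(w,\delta,c)$-strategy at $n$, where $w:=|n|^e$ and $\delta:=h(w)^{-e}$. Note that $w\ge2$ and $\delta\ge2^{-ew}$.

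\paragraph{Eliminating partial oracles}
Fix $n\ge2$; the objects defined now all depend on it. Let $O$ be the set of $w$-oracles of cardinality at most $(c+1)w$. Let $H_0$ consist of the members of $O$ that do not solve $n$. It is closed under subsets.

Suppose that $H_j\subseteq H_0$ is nonempty and closed under subsets. As it is not a strategy, (S2) fails for some $p_j\in H_j$ with $|p_j|\le w$ and some list $T_j$ of $s_j\le2^w$ trees. Put
$$
H_{j+1}:=\{q\in H_j\mid p_j\not\subseteq q\}.
$$
This set is smaller and again closed under subsets. So we reach $H_R=\emptyset$ for some $R\le|O|\le2^{O(w^2)}$. If $R>0$, then $p_{R-1}=\emptyset$, because no other choice removes the empty oracle. By construction,
\begin{equation}\label{eq:descent}
\text{every $q\in O\setminus H_j$ solves $n$ or contains some $p_i$ with $i<j$.}
\end{equation}

\paragraph{The principle}
Let $k:=w^b$ for a constant integer $b\ge0$. Any $b$ will do for the main implication. Consider the tuples $(n,j,q_0,\ldots,q_{k-1})$ with $n\ge2$ and $j<R$, where the $q_l$ are $w$-oracles of cardinality at most $w$. Code them injectively by numbers, in such a way that all tuples starting with $n$ get codes of the same length $\ell_n$, with
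$$
(e+2)kw<\ell_n\le O(kw^2).
$$
For $l<k$, the {\em $l$-th digit} of a number $x$ is $\lfloor x/s_j^{\,l}\rfloor\bmod s_j$. Say that $v$ {\em fits} $x$ if $v$ codes such a tuple, $|x|\le\ell_n$, and each $q_l$ is a branch of the tree in $T_j$ whose index is the $l$-th digit of $x$.

Call $(x_1,v_1,\ldots,x_c,v_c)$ {\em harmless} if the following hold:
\begin{enumerate}\itemsep=0pt
\item[--] each $v_i$ fits $x_i$;
\item[--] all the $v_i$ have the same $n$ and the same $j$;
\item[--] for each $l<k$, the union of $p_j$ with the $l$-th branches of $v_1,\ldots,v_c$ is in $H_j$.
\end{enumerate}
Let $\chi$ be the characteristic function of the harmless tuples; it will be part of the advice. Define $\tilde\varphi$, with one unary function symbol $f$, as
$$\textstyle
\exists\bar x\,\bar v\,z\ \big(\bigwedge_{i=1}^c f(x_i){=}v_i\ \wedge\ \chi(x_1,v_1,\ldots,x_c,v_c){=}z\ \wedge\ 0{=}z\big).
$$
This is a basic sentence of order $c$, and $s(m)=m$.

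\paragraph{Its determinacy}
Consider a partial structure on $[m]$ that does not verify $\tilde\varphi$, and suppose that the domain $D$ of $f$ is nonempty. Any $c$ of its entries, repetitions allowed, are harmless. As $c\ge2$, all its values have the same $n$ and $j$. Write $s:=s_j$.

For $l<k$ let $I_l$ be the set of $l$-th digits of members of $D$. For each $i\in I_l$ pick a member $x$ of $D$ with this digit, and select the $l$-th branch of $f(x)$. The union of $p_j$ with at most $c$ selected branches is in $H_j$. Since (S2) fails for $p_j$ and $T_j$, we get $|I_l|<(1-\delta)s$. So $D$ meets fewer than $(1-\delta)^ks^k$ residue classes modulo $s^k$, and
\begin{equation}\label{eq:D}
|D|\le(1-\delta)^k(m+s^k).
\end{equation}
The values of $f$ lie in $[m]$ and have length $\ell_n$, so $m\ge2^{(e+2)kw}$. Hence $s^k+1\le2^{2kw-1}\le\delta m/2$, and \eqref{eq:D} gives
$$
|D|+1\le(1-\delta/2)m.
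$$
In particular $D\ne[m]$, so $\tilde\varphi$ holds in all finite structures. As $w\le|m|$, we have $\delta/2\ge h(|m|)^{-e-1}$. Thus $\sigma(m)\ge h(|m|)^{-e-1}$ for $m\ge2$, and $\tilde\varphi$ is $h$-weak.

Now let $h(w)=w+1$, so that $\delta\ge w^{-2e}$. Choose $b$ with $\beta:=(b-2e)/(b+2)>1-\varepsilon$. If $|m|>2\ell_n$, then $|D|\le2^{\ell_n}\le\sqrt m$. Otherwise $|m|=O(w^{b+2})$, so $\delta k\ge w^{b-2e}=\Omega(|m|^\beta)$, and \eqref{eq:D} gives $|D|\le2m\exp(-\Omega(|m|^\beta))$. The implied constants do not depend on $n$. Therefore $d(m)\le m\cdot2^{-|m|^{1-\varepsilon}}$ for all large $m$.

\paragraph{The proof in $\T_A$}
By (F1) we can choose $A$ so that $\PV_A$ contains the following: $\chi$; the coding and decoding functions; $R$, $p_j$ and $s_j$ as functions of $n$ and $j$; the next query of each tree in $T_j$ as a function of the earlier answers; and functions witnessing \eqref{eq:descent}. These last ones return a solution $y$ if $q$ solves $n$, and otherwise an index $i$.

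Let $m:=2^{\ell_n}$. There is $g\in\PV_A(\alpha)$ such that, for $j<R$, the oracle $g^{-1}_{n,j}(0)$ codes the following function on $[m]$. It sends $x$ to the code of $(n,j,q_0,\ldots,q_{k-1})$, where $q_l$ is the branch that $\alpha$ follows in the tree indexed by the $l$-th digit of $x$.

All values of this function fit their arguments and have the same $n$ and $j$. So a solution $u$ to $Q_{\tilde\varphi}$ for it exhibits a union $q\notin H_j$ of $p_j$ and at most $c$ branches contained in $\alpha$. If $p_j\subseteq\alpha$, then $q\subseteq\alpha$ and $q\in O$. By \eqref{eq:descent} there are $\PV_A$-functions $y$ and $i$ of $(n,j,u)$ such that, for all $n\ge2$ and all oracles,
\begin{equation}\label{eq:step}
j<R\ \wedge\ p_j\subseteq\alpha\ \wedge\ Q_{\tilde\varphi}(m,u)[\alpha/g^{-1}_{n,j}(0)]\ \to\ Q(n,y)\ \vee\ (i<j\wedge p_i\subseteq\alpha).
\end{equation}
This formula is sharply bounded, so it is provable by (F2).

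Argue in $\T_A\cup Q_{\tilde\varphi}[\PV_A(\alpha)]$. If $n<2$, exhaustive search finds a solution to $Q$. If $R=0$, then the empty oracle solves $n$ and the advice supplies a solution. Otherwise $p_{R-1}=\emptyset\subseteq\alpha$, and minimization gives a least $j<R$ with $p_j\subseteq\alpha$. The scheme provides $u$ as in \eqref{eq:step}, and the minimality of $j$ excludes the second disjunct. Hence $Q(n,y)$ holds. So $Q$ is a consequence of $Q_{\tilde\varphi}$ over $\T_A$, and (c) fails.\qed

\section{M\"uller's theorem and extensions}

It remains to combine the strategies of Section~\ref{sec:dense} with Theorem~\ref{thm:duality}. The independence results obtained in this way hold over every $\T_A$.

\subsection{Proof of Theorem~\ref{thm:main}}

We prove a more general statement, which interpolates between the two cases.

\begin{theorem}\label{thm:tradeoff}
Let $\varphi$ be a principle without built-in symbols that fails in an infinite structure of growth $\gamma$, and let $h$ be a scale. Suppose that for every $e\ge1$ there are arbitrarily large $w$ with
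\begin{equation}\label{eq:tradeoff}
\gamma\big((w\cdot h(w))^e\big)\le2^{w^{1/e}}.
\end{equation}
Then $Q_\varphi$ is $(h,c)$-resistant for every $c\ge2$. For every $A$, it is independent over $\T_A$ from all $h$-weak principles taken together.
\end{theorem}

\begin{proof}
Given $e$, choose a large $w$ that satisfies \eqref{eq:tradeoff} with $4e$ in place of $e$. Put $\delta:=h(w)^{-e}$ and $\ell:=\lceil w^{1/(4e)}\rceil$. Then $\gamma(w^4/\delta)\le2^\ell$. Lemma~\ref{lem:core} gives a $(w,\delta,c)$-strategy at some $n\ge 2$ with $|n|\le2\ell+3\le w^{1/e}$. As $w\ge|n|^e$, this shows that $Q_\varphi$ is $(h,c)$-resistant.

A proof uses only finitely many principles, and these have bounded order. So the second statement follows from Theorem~\ref{thm:duality}~(b).
\end{proof}

In case (a) of Theorem~\ref{thm:main}, fix $m_0$ such that $\sigma(m)>0$ for all $m\ge m_0$. Let $h(w)$ be the maximum of $2$ and the numbers $\lceil1/\sigma(m)\rceil$ with $m\ge m_0$ and $|m|\le w$, capped at $2^w$. This is a scale with $h(w)\le2^{w^{o(1)}}$, and $\tilde\varphi$ is $h$-weak. For each fixed $e$,
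$$
\log\gamma\big((w\,h(w))^e\big)\le\big(e\log(w\,h(w))\big)^{O(1)}\le w^{o(1)},
$$
so \eqref{eq:tradeoff} holds for all large $w$. In case (b), take $h(w)=w+1$. Then $\tilde\varphi$ is $h$-weak, and the left-hand side of \eqref{eq:tradeoff} is again at most $2^{w^{o(1)}}$. In both cases Theorem~\ref{thm:tradeoff} applies.

Optimality follows from Examples~\ref{ex:slack} and~\ref{ex:tree} with $a>1/\varepsilon$, together with (F3).\qed

\subsection{Proof of Theorem~\ref{thm:exact}}

Apply Theorem~\ref{thm:duality} with $h(w)=w+1$. Then (a) implies (b), because finitely many principles have bounded order. The principles in (c) have slack tending to $1$, so (b) implies (c). If (a) fails, then $Q$ is not $(h,c)$-resistant for some $c$, and the last statement of Theorem~\ref{thm:duality} refutes (c).\qed

\subsection{Proof of Theorem~\ref{thm:col}}

As in the proof of Theorem~\ref{thm:main}~(a), the principle $\tilde\varphi$ is $h$-weak for a scale with $h(w)\le2^{w^{o(1)}}$. By Lemma~\ref{lem:col} and Theorem~\ref{thm:duality}, the problem $Q_{\COL_{c+1,r}}$ is independent from $Q_{\tilde\varphi}$ over every $\T_A$, for every $r\ge2$.

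For $\RAM$ we use the reduction of \cite{jlrx}, which goes back to Kraj\'i\v{c}ek \cite{kra}. Put $t:=c+1$. By a theorem of Erd\H{o}s \cite{erdos}, for each $n\ge2$ there is a graph $G_n$ on $[n]$ whose homogeneous sets have size at most $2\log n$. Let $A$ contain these graphs. Given $f:[n]^{4t}\to[n]$, join two distinct tuples if their $f$-values are equal or adjacent in $G_n$. The image under $f$ of a homogeneous set is homogeneous in $G_n$. A solution to $\RAM$ has $\lfloor2t\log n\rfloor>(t-1)\cdot 2\log n$ elements, so $t$ of them have the same value.

Thus $Q_{\COL_{t,4t}}$ is many-one reducible to $\RAM$ with advice $A$. By (F3), $\RAM$ is independent from $Q_{\tilde\varphi}$ over $\T_A$, and hence over $\T$.\qed

\section{Discussion}

Theorem~\ref{thm:duality} gives a dichotomy on every scale. Either a problem is $(h,c)$-resistant, and one model separates it from all $h$-weak principles of order at most $c$. Or it follows, with advice, from one such principle, by a single minimization and a single application of that principle. For Theorem~\ref{thm:exact} this means that nothing changes as the required slack ranges from $(\log m)^{-O(1)}$ up to $1-2^{-(\log m)^{1-\varepsilon}}$.

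The converse direction has two limitations. It uses advice, since the elimination process need not be feasible. It also stops at the exponent $1-\varepsilon$, whereas weakness in M\"uller's sense corresponds to the exponent $1$. We do not know whether a problem that is independent from all principles that are weak in his sense, for all advice, must be resistant. Neither limitation affects the independence results, or the optimality in Theorem~\ref{thm:main}. We have shown the trade-off \eqref{eq:tradeoff} to be optimal only at its two ends.

Finally, our results concern $\forall\Sigma^b_1$-principles. Atserias and Thapen \cite{at} proved that the ordering principle remains unprovable when the {\em surjective} weak pigeonhole principle for polynomial time functions is added to $\T^1_2(\alpha)$. We leave open whether this holds for every strong principle.

\end{document}
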